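\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem*{theoprime}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\FX}{\mathbb F_X}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Minimal F\o lner sets and recursive bounds]{Minimal F\o lner sets and recursive bounds for F\o lner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavaleri proved that the F\o lner function of a recursively presented amenable group has a recursive upper bound, and that one asymptotic bound serves for a whole recursively enumerable class of presentations. We give a short proof from the definition of a F\o lner set, without Reiter functions. It shows that the F\o lner sets themselves can be computed from the presentation, which answers a question of Cavaleri. We also include short proofs of his two results on the Word Problem.
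\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Cavaleri's paper \cite{Cav} on effective amenability.

Let $X$ be a non-empty finite set, let $\FX$ be the free group on $X$, and let $\pi\colon\FX\to\Gamma$ be an epimorphism. We let $\FX$ act on $\Gamma$ by $wg:=\pi(w)g$. For $n\in\N=\{1,2,\dots\}$, an \emph{$n$-F\o lner set} is a non-empty finite set $\Omega\subset\Gamma$ with
\[
|\Omega\setminus x\Omega|\le |\Omega|/n\qquad\text{for all }x\in X.
\]
The group is \emph{amenable} if such sets exist for all $n$. The least size $F_{\Gamma,X}(n)$ of an $n$-F\o lner set is Vershik's \emph{F\o lner function} \cite{Ver}. A function $\N\to\N$ is called \emph{subrecursive} when some recursive function bounds it from above.

Erschler \cite{Ers} showed that F\o lner functions of finitely generated groups can grow arbitrarily fast. Gromov \cite[p.~578]{Gro} asked whether they obey a recursive bound for finitely presented groups, or at least within each recursive class of presentations. Cavaleri's answer is the following.

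\begin{theo}[\cite{Cav}]\label{A}
Every recursively presented amenable group has subrecursive F\o lner function. If $\mathcal C$ is a recursively enumerable class of recursive presentations of amenable groups, then there is a recursive function $U$ such that, for each presentation $\Gamma=\langle X\mid R\rangle$ in $\mathcal C$, we have $F_{\Gamma,X}(n)\le U(n)$ for all large $n$.
\end{theo}

The proof in \cite{Cav} passes from F\o lner sets to almost invariant functions (Reiter functions) and back. It pushes functions on $\FX$ forward to $\Gamma$ and estimates their invariance by a quantity attached to a partition of the support. This quantity is shown to be monotone in the partition and exact for the right one, and an algorithm merges classes as relations appear. Finally, Namioka's trick \cite{Nam} is quoted to conclude that some unidentified level set is a F\o lner set. The later proofs known to us, by Duda \cite{Dud} and by Duda and Ivanov \cite{DI}, adapt the same argument to countably generated groups.

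There is a reason for this detour. A presentation lets us confirm that two words are equal, but not that they are different, and unnoticed equalities can ruin a F\o lner set. For example, an $m\times m$ square in $\mathbb Z^2$ together with $m$ widely scattered points is almost invariant for large $m$, but its projection to $\mathbb Z$ is not. Our observation is that \emph{a suitably minimal F\o lner set cannot be ruined in this way}. It is therefore enough to search for the table which records how the generators multiply such a set. Reiter functions, partitions, the merging algorithm and the choice of a level set all drop out. What remains is two counting lemmas of a few lines each, and they give a stronger result.

\begin{theoprime}
There is an algorithm with\\
INPUT: a recursive presentation $\langle X\mid R\rangle$ of an amenable group, and $n\in\N$;\\
OUTPUT: a finite set $A\subset\FX$ such that $\pi(A)$ is an $n$-F\o lner set.
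\end{theoprime}

This settles \cite[Question~6.3]{Cav}, to which we know of no earlier answer.

The use of a minimal set is borrowed from Petridis's proof of the Pl\"unnecke inequalities: the subtraction in Lemma~\ref{exist} is the one in the proof of \cite[Proposition~2.1]{Pet}. Lemma~\ref{sound} uses the layer cake formula, which also underlies Namioka's trick, but applies it to the reciprocals of the multiplicities. The general plan of searching for a witness that finitely many relations can confirm is Cavaleri's.

The other two theorems announced in \cite{Cav} also have short proofs; the definitions are in Sections~\ref{prel} and~\ref{GEP}.

\begin{theo}[\cite{Cav}]\label{B}
For a recursively presented amenable group, the generic Equality Problem is solvable exactly when the Word Problem is.
\end{theo}

Carnevale and Cavaleri \cite{CC} have since proved this for all finitely generated groups. We use their algorithm, and replace their packing argument for Banach densities by one inequality.

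Write $\mathcal C_A$ for the class of recursively presented amenable groups. Its subclasses $\mathcal C_{WP}$, $\mathcal C_{SF}$, $\mathcal C_{CR}$, $\mathcal C_{CF}$ and $\mathcal C_{CFI}$ are defined by requiring, respectively, a solvable Word Problem, a subrecursive F\o lner function, computable Reiter functions, computable F\o lner sets, and computable F\o lner sets with injective lifts.

\begin{theo}\label{C}
$\mathcal C_{CFI}=\mathcal C_{WP}\subsetneq\mathcal C_{CF}=\mathcal C_{SF}=\mathcal C_{CR}=\mathcal C_A$.
\end{theo}

This is \cite[Theorem~C]{Cav} with the inclusion $\mathcal C_{CF}\subset\mathcal C_{SF}$ improved to an equality.

\medskip
The sections have the following contents.
\begin{itemize}
\item Section~\ref{prel} fixes the terminology.
\item Section~\ref{bounds} contains the whole proof of Theorems~\ref{A} and~A$'$.
\item Section~\ref{WP} proves Theorem~\ref{C}.
\item Section~\ref{GEP} proves Theorem~\ref{B}.
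\item Section~\ref{final} treats quotients and gives a second proof of Theorem~\ref{A}, by logic.
\end{itemize}

\section{Preliminaries}\label{prel}

A \emph{recursive presentation} of $\Gamma$ consists of the finite set $X$ and an algorithm listing a set $R\subset\FX$ whose normal closure is $\ker\pi$. From it we obtain a list of $\ker\pi$, by forming all products of conjugates of relators and of their inverses. The \emph{Word Problem} is solvable if membership in $\ker\pi$ is decidable. Neither solvability of the Word Problem nor the existence of a recursive presentation depends on the generating set.

The following notions from \cite{CavF,Cav} are not needed for Theorem~\ref{A}.

\begin{definition}
The group $\Gamma$ has \emph{computable F\o lner sets} if from $n$ one can compute a finite set $A\subset\FX$ such that $\pi(A)$ is an $n$-F\o lner set. We add \emph{with injective lifts} if, moreover, $\pi$ is always injective on $A$.

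It has \emph{computable Reiter functions} if from $n$ one can compute a non-zero finitely supported function $f\colon\FX\to\mathbb Q_{\ge0}$ whose pushforward $h(g):=\sum_{\pi(w)=g}f(w)$ satisfies $\|h-{}_xh\|_1\le\|h\|_1/n$ for all $x\in X$. Here ${}_xh(g):=h(x^{-1}g)$.
\end{definition}

\section{Recursive bounds from minimal F\o lner sets}\label{bounds}

Put $E:=X\cup\{1\}\subset\FX$ and $\lambda:=1+1/n$.

\begin{definition}
An \emph{$n$-table} for $\Gamma$ consists of non-empty finite sets $A,B\subset\FX$ and injections $\tau_s\colon A\to B$, for $s\in E$, such that
\begin{itemize}
\item[(T1)] $\pi(\tau_s(a))=\pi(sa)$ for all $s\in E$ and $a\in A$;
\item[(T2)] $|Y|\le\lambda\,|N(Y)|$ for all $Y\subset B$, where $N(Y):=\bigcup_{s\in E}\tau_s^{-1}(Y)$.
\end{itemize}
\end{definition}

Different words of a table are allowed to represent the same element of $\Gamma$.

\begin{lemma}\label{exist}
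An amenable group has an $n$-table for every $n$.
\end{lemma}

\begin{proof}
Every $|X|n$-F\o lner set $\Omega$ satisfies $|E\Omega|\le\lambda|\Omega|$. Let $\Omega$ be a smallest non-empty finite set satisfying this inequality, so that $|EZ|\ge\lambda|Z|$ for all $Z\subsetneq\Omega$. Identify each element of $E\Omega$ with one word representing it, and take $A:=\Omega$, $B:=E\Omega$ and $\tau_s(g):=sg$, the product in $\Gamma$. Then (T1) holds. If $Y\subset B$ is non-empty, then $Z:=\Omega\setminus N(Y)$ is a proper subset of $\Omega$, and $EZ$ is disjoint from $Y$. Hence
\[
|Y|\le|E\Omega|-|EZ|\le\lambda|\Omega|-\lambda|Z|=\lambda\,|N(Y)|.\qedhere
\]
\end{proof}

\begin{lemma}\label{sound}
For every $n$-table, $\pi(A)$ is an $n$-F\o lner set.
\end{lemma}

\begin{proof}
Give $a\in A$ the weight $\alpha(a):=1/|\{a'\in A:\pi(a')=\pi(a)\}|$, and define $\beta$ on $B$ in the same way. The total weights are $|\pi(A)|$ and $|\pi(B)|$. By (T1), the injection $\tau_s$ takes words that are equal in $\Gamma$ to words that are equal in $\Gamma$, so $\alpha(a)\ge\beta(\tau_s(a))$. Thus $N(\{\beta>t\})\subset\{\alpha>t\}$ for every $t$, and (T2) gives
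\[
|\pi(B)|=\int_0^1|\{\beta>t\}|\,dt\le\lambda\int_0^1|\{\alpha>t\}|\,dt=\lambda\,|\pi(A)|.
\]
Put $\Omega:=\pi(A)$ and let $x\in X$. By (T1), both $\Omega$ and $x\Omega$ lie in $\pi(B)$. Therefore $|\Omega\setminus x\Omega|\le|\pi(B)|-|x\Omega|\le|\Omega|/n$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Run through all finite data $(A,B,(\tau_s)_{s\in E},m)$, where $A,B\subset\FX$ are non-empty, the $\tau_s\colon A\to B$ are injections and $m\in\N$. Stop and output $A$ as soon as (T2) holds and all the words $\tau_s(a)^{-1}sa$ are among the first $m$ entries of the list of $\ker\pi$. Both tests are finite. The search stops by Lemma~\ref{exist}, and its output is correct by Lemma~\ref{sound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $u(P,n)$ be the size of the set $A$ computed from the presentation $P$ and from $n$. Then $F_{\Gamma,X}(n)\le|\pi(A)|\le u(P,n)$. If $P_1,P_2,\dots$ is a recursive list of $\mathcal C$, put $U(n):=\max_{i\le n}u(P_i,n)$, as in \cite{Cav}. This function is recursive, and it bounds the F\o lner function of $P_i$ for all $n\ge i$.
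\end{proof}

The same search also produces Reiter functions. Together with Theorem~A$'$, this recovers all of \cite[Theorem~3.1]{Cav}.

\begin{corollary}\label{reiter}
Every recursively presented amenable group has computable Reiter functions.
\end{corollary}

\begin{proof}
Find a $2n$-table and output the characteristic function of $A$. Its pushforward $h$ has norm $|A|$. By (T1), ${}_sh$ is the pushforward of the characteristic function of $\tau_s(A)$. Using (T2) with $Y=B$, we get
\[
\|h-{}_xh\|_1\le|\tau_1(A)\mathbin{\triangle}\tau_x(A)|\le2(|B|-|A|)\le|A|/n.\qedhere
\]
\end{proof}

\section{F\o lner sets and the Word Problem}\label{WP}

The next statement is \cite[Theorem~4.1]{Cav}, where it is proved through sofic approximations. The argument below is a variant of the pigeonhole proof in \cite{DI}.

\begin{theorem}\label{inj}
A recursively presented amenable group has solvable Word Problem if and only if it has computable F\o lner sets with injective lifts.
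\end{theorem}

\begin{proof}
If the Word Problem is solvable, we can delete from the output of Theorem~A$'$ all but one word for each element represented.

Conversely, let $w\in\FX$ have length $\ell$. Compute a set $A$ that $\pi$ maps bijectively onto an $(\ell+1)$-F\o lner set $\Omega$. The function $v\mapsto|\Omega\setminus v\Omega|$ on $\FX$ is subadditive and invariant under inversion, so $|\Omega\setminus w\Omega|\le\ell|\Omega|/(\ell+1)<|\Omega|$. Hence $b^{-1}wa\in\ker\pi$ for some $a,b\in A$, and we find such a pair by listing $\ker\pi$. Now $\pi(w)=1$ if and only if $\pi(a)=\pi(b)$, that is, if and only if $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The equalities are Theorem~\ref{inj}, Theorems~A$'$ and~\ref{A}, and Corollary~\ref{reiter}. The inclusion is strict because Kharlampovich \cite{Kha} constructed a finitely presented solvable (hence amenable) group with unsolvable Word Problem.
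\end{proof}

\section{The generic Equality Problem}\label{GEP}

Let $D_m$ be the ball of radius $m$ in $\FX$. A set $S\subset\FX$ is \emph{generic} if $|S\cap D_m|/|D_m|\to1$. The \emph{generic Equality Problem} of $\Gamma$ is solvable if, for some finite generating set $X$ and some generic $S\subset\FX$, a partial algorithm for the question whether $\pi(u)=\pi(v)$ halts on all $(u,v)\in S\times S$. As usual, and as in the proof in \cite{Cav}, a partial algorithm may fail to halt but never gives a wrong answer.

\begin{proof}[Proof of Theorem \ref{B}]
If the Word Problem is solvable, take $S=\FX$. Conversely, let $S$ be as above and let $w\in\FX$ have length $\ell$. Following \cite{CC}, run the partial algorithm in parallel on all pairs $(y,wy)$ with $y\in\FX$. Any answer decides whether $\pi(w)=1$. If no answer came, then $wS$ would be disjoint from $S$, so $y\mapsto wy$ would embed $S\cap D_m$ in $D_{m+\ell}\setminus S$. Since $|D_{m+\ell}|\le|D_\ell||D_m|$, this would give
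\[
\frac{|S\cap D_m|}{|D_m|}\le|D_\ell|\,\frac{|D_{m+\ell}\setminus S|}{|D_{m+\ell}|}.
\]
This is impossible: as $m\to\infty$, the left side tends to $1$ and the right side to $0$.
\end{proof}

\section{Final remarks and a question}\label{final}

\begin{remark}\label{quot}
A table for $\Gamma$ is also a table for every quotient of $\Gamma$. Hence the set $A$ computed in Theorem~A$'$ maps onto an $n$-F\o lner set in all quotients at once, whether or not they are recursively presented. Applied to free solvable groups, this shows that every finitely generated solvable group has computable F\o lner sets, which answers Question~1 of \cite{CavF}.
\end{remark}

\begin{remark}
Theorem~\ref{A}, though not Theorem~A$'$, can be proved without any counting if one grants two classical facts. The first is that quotients of amenable groups are amenable, which Remark~\ref{quot} reproves. The second is G\"odel's completeness theorem: a first-order theory without models proves a contradiction. Using the latter to extract bounds is a standard device in logic.

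Fix $n$ and a recursive presentation $P=\langle X\mid R\rangle$ of an amenable group $\Gamma$. Add the elements of $X$ as constants to the language of groups, and let $T$ consist of the group axioms and the equations $r=1$ for $r\in R$. For non-empty finite $A\subset\FX$, the statement that the values of the words in $A$ form an $n$-F\o lner set is a Boolean combination $\varphi_A$, computable from $A$, of the equations $a=a'$ and $a=xa'$ with $a,a'\in A$ and $x\in X$. In any model of $T$ the constants generate a quotient of $\Gamma$, so some $\varphi_A$ holds. Thus the recursively enumerable theory $T\cup\{\neg\varphi_A\}_A$ has no model, and a search through formal proofs finds a contradiction. Besides $T$, it uses only finitely many axioms $\neg\varphi_{A_1},\dots,\neg\varphi_{A_k}$. Since $\Gamma$ is a model of $T$, it satisfies some $\varphi_{A_i}$. So $u(P,n):=\max_i|A_i|$ can be used in the proof of Theorem~\ref{A}.
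\end{remark}

Like \cite{Cav}, this note does not decide whether a single recursive function bounds the growth of the F\o lner functions of all finitely presented amenable groups. Our search also depends on a list of relations, so it does not settle the following question from \cite{CavF} in general.

\begin{question}
Must a finitely generated group with subrecursive F\o lner function have computable F\o lner sets, even if it is not a quotient of a recursively presented amenable group?
\end{question}

\begin{thebibliography}{99}

\bibitem{CC} A.~Carnevale and M.~Cavaleri, \emph{Partial Word and Equality problems and Banach densities}, arXiv:1811.11134.

\bibitem{CavF} M.~Cavaleri, \emph{Computability of F\o lner sets}, Internat. J. Algebra Comput. \textbf{27} (2017), 819--830; arXiv:1606.04293.

\bibitem{Cav} M.~Cavaleri, \emph{F\o lner functions and the generic Word Problem for finitely generated amenable groups}, J.~Algebra \textbf{511} (2018), 388--404; arXiv:1703.04133.

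\bibitem{Dud} K.~Duda, \emph{Amenability and computability}, with an appendix by K.~Duda and A.~Ivanov, arXiv:1904.02640.

\bibitem{DI} K.~Duda and A.~Ivanov, \emph{Computable F\o lner sequences of amenable groups}, arXiv:2509.11806.

\bibitem{Ers} A.~Erschler, \emph{Piecewise automatic groups}, Duke Math. J. \textbf{134} (2006), 591--613.

\bibitem{Gro} M.~Gromov, \emph{Entropy and isoperimetry for linear and non-linear group actions}, Groups Geom. Dyn. \textbf{2} (2008), 499--593.

\bibitem{Kha} O.~Kharlampovich, \emph{A finitely presented solvable group with unsolvable word problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 852--873.

\bibitem{Nam} I.~Namioka, \emph{F\o lner's conditions for amenable semi-groups}, Math. Scand. \textbf{15} (1964), 18--28.

\bibitem{Pet} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733; arXiv:1101.3507.

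\bibitem{Ver} A.~Vershik, \emph{Amenability and approximation of infinite groups}, Selecta Math. Soviet. \textbf{2} (1982), 311--330.

\end{thebibliography}

\end{document}
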